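\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hup}{\mathcal{H}}
\newcommand{\eul}{\mathbb{X}}
\newcommand{\ph}{\mathbb{P}(H)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Ambient Connections for Contact Path Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

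\begin{abstract}
D.~J.~F. Fox showed that a contact path geometry is induced by a regular Cartan connection exactly when its contact torsion vanishes, and that it is then induced by a regular, normal Cartan connection, unique up to isomorphism. A short, self-contained proof is given. Every contact path geometry comes from a torsion free symplectic connection on the symplectization, provided the connection may depend on a contact direction. Such a connection is a Cartan connection, and the contact torsion is its only curvature component of non-positive homogeneity. The description of symplectic connections by cubic forms also yields the vanishing of cohomology needed for uniqueness, in place of the theorems of Kostant and Yamaguchi.
\end{abstract}
\maketitle

\section{Introduction}
A \textbf{contact path geometry} prescribes, for each direction in an open set of contact directions on a contact manifold $(M,H)$, one curve which starts in that direction and stays tangent to $H$. The model is real projective space with its contact lines. Its space of contact directions is $G/P_{12}$, where $G$ is the real symplectic group and $P_{12}$ is the stabilizer of a line and an isotropic plane containing it. In dimension three this is the contact geometry of a third order ordinary differential equation, treated by S.-S. Chern, \cite{Chern}, and by H. Sato and A. Yoshikawa, \cite{Sato-Yoshikawa}. The higher dimensional theory is due to D.~J.~F. Fox, \cite{Fox}, who found an invariant, the \textbf{contact torsion} $\Pi$. His main result, Theorem 2.1 of \cite{Fox}, concerns a principal $P_{12}$ bundle $\G$ built from the co-oriented contact structure. It says that the geometry is induced by a regular Cartan connection on $\G$ if and only if $\Pi=0$, and that in this case there is a regular, normal one, unique up to isomorphism. This is Theorem \ref{main} below.

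The proof in \cite{Fox} has three parts. The symbol algebra of a filtration of $T\ph$ is computed in coordinates, and a reduction of the graded frame bundle is extracted from it. The prolongation theorem of N. Tanaka, \cite{Tanaka}, T. Morimoto, \cite{Morimoto}, and A. \v{C}ap and H. Schichl, \cite{Cap-Schichl}, then supplies a Cartan connection on an abstract bundle, which has to be identified with $\G$. The cohomological hypothesis of that theorem is taken from K. Yamaguchi's classification, \cite{Yamaguchi}, which rests on B. Kostant's version of the Bott-Borel-Weil theorem, \cite{Kostant}. The prolongation theorem has since been given shorter proofs by \v{C}ap and J. Slov\'ak, \cite[Section 3.1]{Cap-Slovak}, and by \v{C}ap, \cite{Cap}, who construct some regular Cartan connection from the reduced frame bundle and then normalize it. To obtain Fox's theorem by their route one still needs the symbol computation, the comparison with $\G$, and Kostant's theorem.

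The proof given here needs none of these three. It uses twice the classical fact that torsion free symplectic connections differ by cubic forms (see \cite{BCGRS}). The bundle $\G$ consists of symplectic frames on the symplectization of $M$, and by Darboux's theorem it is locally an open subset of $G$. Adding a suitable cubic form to the Maurer-Cartan form produces any prescribed family of contact paths. Since the resulting connection is torsion free, its curvature has room for only one component of non-positive homogeneity, and this component is $\Pi$ (Proposition \ref{ambient} and Lemma \ref{torsion}). This proves the first half of the theorem. Similarly, a one-cocycle of positive homogeneity is cohomologous to a cubic form, and a single identity then forces that form to vanish (Lemma \ref{cocycle}). The second half of the theorem follows by two short inductions. The argument is global and includes dimension three. Apart from linear algebra and Darboux's theorem it uses only elementary facts about principal bundles.

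Several ingredients are borrowed. Working on a cone over $M$ is an idea of T.~Y. Thomas, \cite{Thomas}. It was applied to general path geometries by M. Crampin and D.~J. Saunders, \cite{Crampin-Saunders}, and to contact projective structures by J. Harrison and by Fox, see \cite{Fox-cproj}. In \cite{Fox-cproj} the contact torsion appears as torsion of the ambient connection; here dependence on the direction allows that torsion to be removed. Section 2.5.2 of \cite{Fox} sketches another construction of Cartan connections on $\G$, which starts from the normal connection of an auxiliary path geometry and does not address regularity. The inductions in Section \ref{normalization} are those of \cite{Cap-Slovak} and \cite{Cap}, the adjointness used there is Kostant's, and the first step of the uniqueness argument is an easy case of Lemma 2.1 of \cite{Fox}. Everything that is used of these is proved below. An elementary approach to ordinary path geometries, with different aims, has been given by \v{C}ap and Z. Guo, \cite{Cap-Guo}.

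\section{Contact Path Geometries}
\subsection{Definitions and Notation}
The definitions are those of \cite{Fox}. Let $(M,H)$ be a co-oriented contact manifold of dimension $2n-1\geq 3$, let $N\subset\ph$ be open, and let $\pi:N\to M$ be the projection. A point of $N$ over $m$ is a line $L\subset H_m$. With its skew complement in $H_m$ it forms a flag
\begin{equation}\label{flag}
0\subset L\subset L^{\perp}\subset H_m .
\end{equation}
The preimages of these four spaces under $\pi_{*}$ are the fibers at $L$ of subbundles $V\subset E\subset E^{\perp}\subset\Hup$ of $TN$. A fifth subbundle is given by $U_L=\hom(L,L^{\perp}/L)\subset\hom(L,H_m/L)=V_L$.

\begin{definition}
A \textbf{contact path geometry} is a line subbundle $W\subset TN$ such that $E=V\oplus W$. Its \textbf{contact torsion} is
\[
\Pi(X,X',A)=[X,[X',A]] \mod E^{\perp},
\]
where $X$ and $X'$ are local sections of $W$ and $A$ is a local section of $U$.
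\end{definition}

If $n=2$ then $U=0$, so $\Pi=0$.

\subsection{Flat Model}
Let $(\V,\Omega)$ be a real symplectic vector space of dimension $2n$, and write
\begin{equation}\label{splitting}
\V=\R e_1\oplus\R e_2\oplus B\oplus\R f_2\oplus\R f_1,
\end{equation}
where $\Omega(e_i,f_j)=\delta_{ij}$, $\Omega(e_1,e_2)=\Omega(f_1,f_2)=0$, and $B$ is the skew complement of these four vectors. Put $\V_1=\R e_1$ and $\V_2=\R e_1\oplus\R e_2$. Let $P_k$ be the stabilizer of $\V_k$ in $G=Sp(\V)$, let $P=P_{12}=P_1\cap P_2$, and let $G_0\subset P$ be the subgroup preserving each summand of \eqref{splitting}.

An endomorphism $x$ of $\V$ lies in $\g$ if and only if $\Omega(xv,w)$ is symmetric in $v$ and $w$. The formula $(v\odot w)z=\Omega(z,v)w+\Omega(z,w)v$ identifies the $G$-modules $S^2\V$ and $\g$. Give the summands of \eqref{splitting} the bidegrees $(1,1)$, $(0,1)$, $(0,0)$, $(0,-1)$, $(-1,-1)$. These are the eigenvalues of two central elements of $\g_0$, and they induce a bigrading $\g=\bigoplus\g_{i,j}$. A subalgebra $\g_-$ complementary to $\p$ is the sum of
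\begin{align*}
&\g_{-1,0}=\R f_1\odot e_2,& &\g_{-1,-1}=f_1\odot B,& &\g_{-1,-2}=\R f_1\odot f_2,\\
&\g_{0,-1}=f_2\odot B,& &\g_{0,-2}=\R f_2\odot f_2,& &\g_{-2,-2}=\R f_1\odot f_1.
\end{align*}
The element $t=f_1\odot e_2$ sends $e_1$ to $e_2$ and $f_2$ to $-f_1$, and kills the other summands. For $b,c\in B$,
\begin{equation}\label{brackets}
\begin{gathered}
{}[t,f_2\odot b]=-f_1\odot b,\qquad [t,f_1\odot b]=0,\qquad [t,f_2\odot f_2]=-2f_1\odot f_2,\\
[t,f_1\odot f_2]=-f_1\odot f_1,\qquad [f_2\odot b,f_2\odot c]=\Omega(c,b)f_2\odot f_2 .
\end{gathered}
\end{equation}
Note that $\p_1=\bigoplus_{i\geq0}\g_{i,j}=\p\oplus\g_{0,-1}\oplus\g_{0,-2}$ and $\p_2=\p\oplus\R t$.

In the usual grading $\g=\bigoplus\g_k$ determined by $\p$, the space $\g_{i,j}$ has degree $i+j$ if $n\geq3$, and degree $i+j/2$ if $n=2$. The filtration $\g^k=\bigoplus_{l\geq k}\g_l$ is $P$-invariant, $\p=\g^0$, and $P=G_0\ltimes\exp\p^+$, where $\p^+=\g^1$. In both cases $\p_1\subset\g^{-2}$, and $\g_{-2,-2}$ is the piece of lowest degree.

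Let $C^k=\hom(\Lambda^k(\g/\p),\g)$. This is a $P$-module, and as a $G_0$-module it is identified with $\hom(\Lambda^k\g_-,\g)$. An element has \textbf{homogeneity} $l$ if it raises degrees by $l$. It has homogeneity at least $l$ if it is a sum of elements of homogeneities $\geq l$, and this condition is $P$-invariant. No homogeneity greater than $8$ occurs in $C^1$.

\subsection{Canonical Cartan Connections}
Fix a square-root $\K\to M$ of the bundle of positive contact forms. It is a principal $\R^{\times}$ bundle with a tautological one-form $\alpha$, homogeneous of degree $2$, whose value at each point is the pullback of a positive contact form. The form $d\alpha$ is symplectic, and the Euler field $\eul$ satisfies $i(\eul)d\alpha=2\alpha$. The \textbf{tractor bundle} $\T\to M$ is obtained from $T\K$ by identifying each vector with $r^{-1}$ times its image under $r\in\R^{\times}$. Thus $T_s\K$ is identified symplectically with $\T_m$ for each $s\in\K_m$. As $s$ runs through $\K_m$, the vector $\eul_s$ runs once through the non-zero points of a line in $\T_m$.

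The principal $P$ bundle $\G\to N$ has as its fiber over $L$ the symplectic isomorphisms $u:\V\to\T_m$ that carry $\V_1\subset\V_2\subset\V_2^{\perp}\subset\V_1^{\perp}$ to the preimages of the spaces \eqref{flag}. It is an open subset of the principal $P_1$ bundle over $M$ defined by the condition on $\V_1$ alone, so each $x\in\p_1$ generates a vector field $\zeta_x$ on $\G$. For $u\in\G$ there is exactly one $s=s(u)\in\K_m$ with $ue_1=\eul_s$. Regarding $u$ as a frame of $T_s\K$ defines the $\V$-valued \textbf{soldering form} $\vartheta_u=u^{-1}\circ s_{*}$.

A \textbf{Cartan connection} on $\G$ is a $P$-equivariant $\g$-valued one-form $\eta$ that is an isomorphism on each tangent space and satisfies $\eta(\zeta_x)=x$ for $x\in\p$. Its \textbf{curvature function} is the equivariant map $\kappa:\G\to C^2$ that represents the horizontal form $d\eta+\eta\wedge\eta$. Explicitly, if $X$ and $Y$ are vector fields on $\G$, and $x=\eta(X)$, $y=\eta(Y)$, then
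\begin{equation}\label{structure}
\eta([X,Y])=X(y)-Y(x)+[x,y]-\kappa(x,y).
\end{equation}
The connection is \textbf{regular} if $\kappa$ has homogeneity at least $1$. The trace form, a multiple of the Killing form, identifies $C^k$ with $\Lambda^k\p^+\otimes\g$. The connection is \textbf{normal} if $\partial\kappa=0$, where $\partial:C^2\to C^1$ is the $P$-equivariant map
\[
\partial(p\wedge q\otimes a)=-q\otimes[p,a]+p\otimes[q,a]-[p,q]\otimes a .
\]

To a $P$-invariant subspace $\q$ with $\p\subset\q\subset\g$ there corresponds a subbundle of $TN$, the projection of $\eta^{-1}(\q)$. The connection is \textbf{compatible} if $U$, $V$, $E$, $E^{\perp}$, $\Hup$ correspond respectively to
\begin{equation}\label{subspaces}
\begin{gathered}
\p+\g_{0,-1},\qquad \p_1,\qquad \p_1+\p_2,\\
\p_1+\p_2+\g_{-1,-1},\qquad \p_1+\p_2+\g_{-1,-1}+\g_{-1,-2}.
\end{gathered}
\end{equation}
The first of these spaces is $\{x\in\p_1:xe_2\in\V_2^{\perp}\}$. The others are the preimages of $\V_1$, $\V_2$, $\V_2^{\perp}$, $\V_1^{\perp}$ under $x\mapsto xe_1$. A compatible connection \textbf{induces} the contact path geometry corresponding to $\p_2$. It also induces a co-orientation of $\Hup$, given by the form $\Omega(e_1,\eta e_1)$, which $P$ rescales by positive factors. Two Cartan connections are \textbf{isomorphic} if one is the pullback of the other by an automorphism of $\G$ covering the identity.

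\begin{theorem}[Fox, \cite{Fox}]\label{main}
Let $W$ be a contact path geometry on $N$.
\begin{enumerate}
\item Some compatible, regular Cartan connection on $\G$ induces $W$ if and only if $\Pi=0$.
\item If $\Pi=0$, the compatible, regular, normal Cartan connections on $\G$ that induce $W$, with the given co-orientation, form exactly one isomorphism class.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Fox} agreement of co-orientations is not mentioned in the statement, but it is imposed in the proof, where it defines the reduction to $\Ad(G_0)$. It cannot be omitted. Let $\sigma\in GL(\V)$ preserve the summands of \eqref{splitting} and satisfy $\sigma^{*}\Omega=-\Omega$. If $\G=N\times P$, conjugating both the factor $P$ and the values of $\eta$ by $\sigma$ preserves compatibility, regularity, normality and $W$, but reverses the induced co-orientation. So it changes the isomorphism class.
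\end{remark}

\begin{remark}
In \cite{Fox} the normal connection is moved to $\G$ on the grounds that a bundle carrying a Cartan connection is trivial. This step is valid only locally. If $N=\ph$, the line bundle associated to $\V_2/\V_1$ restricts to the tautological bundle on each fiber of $\pi$, so $\G$ is not trivial. The proof below takes place on $\G$ throughout, and the question does not arise.
\end{remark}

\section{Construction of the Canonical Cartan Connection}
\subsection{Ambient Connections}
\begin{proposition}\label{ambient}
Every contact path geometry $W$ is induced, with the given co-orientation, by a compatible Cartan connection on $\G$ whose curvature function takes values in $\p_1$ and vanishes on $\p_1\times\p_1$.
\end{proposition}

\begin{proof}
Consider $P$-equivariant $\g$-valued one-forms $\eta$ on $\G$ such that
\begin{enumerate}
\item[(a)] $\eta(\zeta_x)=x$ for all $x\in\p_1$;
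\item[(b)] $\eta e_1=\vartheta$;
\item[(c)] $d\vartheta+\eta\wedge\vartheta=0$;
\item[(d)] $\eta(X)\in\p_2$ whenever $X$ projects into $W$.
\end{enumerate}
Suppose (a) and (b) hold. A vector killed by $\eta$ is vertical over $M$ by (b), and hence zero by (a). So $\eta$ is a Cartan connection. By (b), the image in $T\K$ of $X\in T_u\G$ is $u(\eta(X)e_1)$, which gives compatibility with $V$, $E$, $E^{\perp}$ and $\Hup$. For $x\in\p_1$, the frame $u$ identifies the image of $\zeta_x$ in $V_L=\hom(L,H_m/L)$ with the map $\V_2/\V_1\to\V_1^{\perp}/\V_2$ induced by $x$. With (a) this gives compatibility with $U$. The co-orientation is the given one because $\Omega(e_1,\vartheta)=2s^{*}\alpha$. Next, (a) and \eqref{structure} give $\kappa(\p_1,\p_1)=0$, while (b) and (c) give $(d\eta+\eta\wedge\eta)e_1=0$, so that $\kappa$ takes values in $\p_1$. Finally, (d) says that $\eta$ induces $W$.

It therefore suffices to satisfy (a)--(d). These conditions are affine in $\eta$ and involve no derivatives of $\eta$. By a partition of unity on $N$, it suffices to satisfy them locally.

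By Darboux's theorem, the pullback of $\alpha$ by a local section of $\K$ is locally equivalent to the form $\tfrac12\Omega(v,dv)$ on the hyperplane $\Omega(v,f_1)=1$. Extending the equivalence homogeneously identifies $(\K,d\alpha)$ locally with an open cone in $(\V,\Omega)$. Then $\T$ is the trivial bundle with fiber $\V$, the bundle $\G$ is an open subset of $G$, and $s(u)=ue_1$. The Maurer-Cartan form $\omega=u^{-1}du$ satisfies (a)--(c), and in particular is compatible.

For a symmetric trilinear form $F$ on $\V/\V_1$, define $\phi_F\in C^1$ by
\[
\Omega(\phi_F(x)v,w)=F(xe_1,v,w).
\]
These maps form a $P$-submodule of $C^1$, and they satisfy
\[
\phi_F(\p_1)=0,\qquad \phi_F(x)e_1=0,\qquad \phi_F(x)ye_1=\phi_F(y)xe_1 .
\]
Choose $F$ smoothly along a local section of $\G\to N$ and extend $\phi_F$ equivariantly. The three identities show that $\eta=(1+\phi_F)\omega$ again satisfies (a), (b) and (c).

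Since $E=V\oplus W$, along the section $\omega$ maps the preimage of $W$ onto $\p\oplus\R(t+y)$, where $y$ is a smooth function with values in $\g_{0,-1}\oplus\g_{0,-2}$. As $ye_1=0$, the linear form $\Omega(ye_2,\cdot)$ descends to $\V/\V_1$. The differential of a cubic form at a non-zero point can be prescribed freely, so $F$ can be chosen, depending linearly on $y$, with $F(e_2,e_2,\cdot)=-\Omega(ye_2,\cdot)$. Then $\phi_F(t)e_2=-ye_2$. Hence $(1+\phi_F)(t+y)=t+y+\phi_F(t)$ sends $e_1$ to $e_2$ and $e_2$ to $0$, and so lies in $\p_2$. This gives (d) along the section, and (d) follows elsewhere by equivariance.
\end{proof}

\subsection{Contact Torsion as Curvature}
\begin{lemma}\label{torsion}
Let $n\geq3$ and let $\eta$ be a compatible Cartan connection inducing $W$. Suppose that the part of $\kappa$ of non-positive homogeneity lies in $(\g_{-1,0}^{*}\wedge\g_{0,-1}^{*})\otimes\g_{0,-2}$. Then $\eta$ is regular if and only if $\Pi=0$.
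\end{lemma}

\begin{proof}
For $a\in\g_{0,-1}$ let $\tau(a)$ be the $\g_{0,-2}$ component of $\kappa(t,a)$. By hypothesis, $\eta$ is regular if and only if $\tau=0$. Moreover $\kappa(t,a)\equiv\tau(a)$ modulo $\g^{-1}$, and $\kappa(t,\g^{-2})\subset\g^{-2}$.

Lift sections $X$, $X'$ of $W$ and $A$ of $U$ to $\G$ so that $\eta(X)=rt$, $\eta(X')=r't$ and $\eta(A)=a\in\g_{0,-1}$, for functions $r$, $r'$, $a$. Two applications of \eqref{structure} give
\begin{align*}
\eta([X',A])&\equiv r'\bigl([t,a]-\tau(a)\bigr)&&\mod\g^{-1},\\
\eta([X,[X',A]])&\equiv rr'\bigl([t,[t,a]]-[t,\tau(a)]\bigr)&&\mod\g^{-2}.
\end{align*}
By \eqref{brackets}, $[t,[t,a]]=0$ and $\ad t$ maps $\g_{0,-2}$ injectively to $\g_{-3}$. Since $\g^{-2}$ corresponds to $E^{\perp}$, it follows that $\Pi=0$ if and only if $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\eta$ be given by Proposition \ref{ambient}. A non-zero component $\g_i\times\g_j\to\g_k$ of $\kappa$ of non-positive homogeneity has $k\leq i+j\leq-2$. If $n=2$ there is no such component, because $\p_1\subset\g^{-1}$; also $\Pi=0$, so the claim holds.

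Let $n\geq3$. Since $\kappa$ takes values in $\p_1\subset\g^{-1}\oplus\g_{0,-2}$, such a component has values in $\g_{0,-2}$ and $i=j=-1$. Now $\g_{-1}=\R t\oplus\g_{0,-1}$, and $\kappa$ vanishes on $\g_{0,-1}\times\g_{0,-1}$. So Lemma \ref{torsion} applies, and $\eta$ is regular if $\Pi=0$. Conversely, any compatible, regular connection inducing $W$ satisfies the hypothesis of Lemma \ref{torsion} trivially, so its existence implies $\Pi=0$.
\end{proof}

\subsection{Cocycles and Cubic Forms}
Let $\delta:C^1\to C^2$ be the $G_0$-equivariant map
\[
\delta\phi(x,y)=[x,\phi(y)]-[y,\phi(x)]-\phi([x,y]),\qquad x,y\in\g_- .
\]

\begin{lemma}\label{cocycle}
If $\phi\in C^1$ has homogeneity $l>0$ and $\delta\phi=0$, there is a unique $\psi\in\g_l$ such that $\phi(x)=[\psi,x]$ for all $x\in\g_-$.
\end{lemma}

\begin{proof}
Let $\V'=\R e_2\oplus B\oplus\R f_2\oplus\R f_1$, so that $\g_-\V\subset\V'$. For $v,w\in\V'$, the element $y_v=f_1\odot(v-\tfrac12\Omega(e_1,v)f_1)$ of $\g_-$ satisfies
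\[
y_ve_1=v,\qquad y_vw=\Omega(w,v)f_1 .
\]
In particular $\g_-e_1=\V'$. Any $\psi\in\g_l$ kills $e_1$, so $[\psi,x]e_1=\psi xe_1$. This proves uniqueness.

For $x,a\in\g$ and $v\in\V$ one has $\Omega([x,a]v,v)=-2\Omega(av,xv)$. So $\delta\phi=0$ implies
\begin{equation}\label{closed}
2\Omega(\phi(x)v,yv)-2\Omega(\phi(y)v,xv)=\Omega(\phi([x,y])v,v),\qquad x,y\in\g_- .
\end{equation}
Because $l>0$, the values of $\phi$ have no $\g_{-2,-2}$ component, that is, $\Omega(\phi(x)e_1,e_1)=0$ for all $x$. Taking $v=e_1$ in \eqref{closed} shows that $\Omega(\phi(x)e_1,ye_1)$ is symmetric in $x$ and $y$. It therefore depends only on $xe_1$ and $ye_1$, and defines a symmetric bilinear form on $\V'$. Extend this form to $\V$ with $e_1$ in its kernel, and write it as $\Omega(\psi\,\cdot,\cdot)$ with $\psi\in\g$. Then $\psi e_1=0$ and $\psi xe_1=\phi(x)e_1$, so $\psi\in\g_l$. Subtracting the cocycle $x\mapsto[\psi,x]$ reduces the lemma to showing that $\phi=0$ when $\phi(x)e_1=0$ for all $x$.

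In that case $\delta\phi(x,y)e_1=0$ reads $\phi(x)ye_1=\phi(y)xe_1$. Hence $\Omega(\phi(x)ye_1,ze_1)$ is symmetric in $x,y,z\in\g_-$, and there is a symmetric trilinear form $F$ on $\V'$ with
\[
\Omega(\phi(x)v,w)=F(xe_1,v,w),\qquad v,w\in\V'.
\]
It suffices to show that $F=0$. Take $v\in\V'$ and $y=y_v$ in \eqref{closed}. Since $y_vv=0$ and $[x,y_v]e_1=xv-\Omega(xe_1,v)f_1$, the result is
\begin{equation}\label{key}
3F(xv,v,v)=\Omega(xe_1,v)F(f_1,v,v),\qquad x\in\g_-,\ v\in\V'.
\end{equation}
For $x=t=y_{e_2}$ this says $4\Omega(v,e_2)F(f_1,v,v)=0$. The linear forms $\Omega(v,e_2)$ and $\Omega(v,f_2)$ are non-zero on $\V'$, so they may be cancelled from polynomial identities in $v$. Thus $F(f_1,\cdot,\cdot)=0$, and \eqref{key} becomes $F(xv,v,v)=0$.

For $x=f_2\odot f_2$ one has $xv=2\Omega(v,f_2)f_2$, so $F(f_2,\cdot,\cdot)=0$. For $x=f_2\odot b$ with $b\in B$ one has $xv=\Omega(v,f_2)b+\Omega(v,b)f_2$, so $F(b,\cdot,\cdot)=0$. The only remaining coefficient is $F(e_2,e_2,e_2)=\Omega(\phi(t)e_2,e_2)$. It vanishes because $\phi(t)\in\g_{l-1}\subset\p$ preserves the isotropic plane $\V_2$.
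\end{proof}

\subsection{Normalization}\label{normalization}
Take a symplectic basis of $\V$ adapted to \eqref{splitting}. Transposition preserves $\g$ and exchanges $\g_-$ with $\p^+$. The positive definite form $\langle a,b\rangle=\tr(a^{\top}b)$ on $\g$ satisfies $\langle[x^{\top},a],b\rangle=\langle a,[x,b]\rangle$, and it induces inner products on the $C^k$. Since $[x^{\top},y^{\top}]=-[x,y]^{\top}$, for $x,y\in\g_-$ and $\phi\in C^1$ one has
\begin{align*}
\langle\partial(x^{\top}\wedge y^{\top}\otimes a),\phi\rangle
&=-\langle[x^{\top},a],\phi(y)\rangle+\langle[y^{\top},a],\phi(x)\rangle+\langle a,\phi([x,y])\rangle\\
&=-\langle a,\delta\phi(x,y)\rangle .
\end{align*}
So $-\partial$ is the adjoint of $\delta$, and
\begin{equation}\label{hodge}
C^2=\im\delta\oplus\ker\partial,\qquad C^1=\ker\delta\oplus\im\partial .
\end{equation}
Let $h:C^2\to C^1$ be zero on $\ker\partial$, and on $\im\delta$ let it be the inverse of $\delta:\im\partial\to\im\delta$. Then $\ker h=\ker\partial$ and $h\delta h=h$. The map $h$ is $G_0$-equivariant, so it preserves bidegrees and homogeneities.

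Two Cartan connections on $\G$ are related by $\eta'=\Phi\eta$, where $\Phi=1+\phi$ and $\phi:\G\to C^1$ is $P$-equivariant. Conversely, any equivariant $\phi$ of homogeneity at least $1$ defines a Cartan connection $\Phi\eta$, since $\Phi$ is then unipotent.

\begin{lemma}\label{variation}
Let $\eta$ and $\eta'=\Phi\eta$ be Cartan connections. Suppose that $\eta$ is regular and that $\phi=\Phi-1$ has homogeneity at least $l\geq0$.
\begin{enumerate}
\item If $\eta'$ is regular, the homogeneity zero part $\Phi_0$ of $\Phi|_{\g_-}$ is a Lie algebra automorphism of $\g_-$.
\item If $l\geq1$, then $\eta'$ is regular and $\kappa'-\kappa-\delta\phi$ has homogeneity at least $l+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\g_i$ and $y\in\g_j$ be constant, with $i,j<0$. Apply \eqref{structure} for both connections to $X=\eta^{-1}(x)$ and $Y=\eta^{-1}(y)$. This gives
\[
\kappa'(\Phi x,\Phi y)-\Phi\kappa(x,y)=[\Phi x,\Phi y]-\Phi[x,y]+X(\phi)y-Y(\phi)x .
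\]
The last two terms lie in $\g^{j+l}+\g^{i+l}\subset\g^{i+j+l+1}$, and $\Phi$ maps each $\g^k$ onto itself. Reducing modulo $\g^{i+j+1}$ proves (1), and shows that $\eta'$ is regular if $l\geq1$. In that case, modulo $\g^{i+j+l+1}$, the left side is $\kappa'(x,y)-\kappa(x,y)$ and the right side is $\delta\phi(x,y)+[\phi x,\phi y]\equiv\delta\phi(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Since $P/G_0$ is contractible, $\G$ has a reduction $\G_0\subset\G$ to $G_0$. Every $G_0$-equivariant map from $\G_0$ to a $P$-space extends uniquely to a $P$-equivariant map on $\G$. A $P$-invariant condition on an equivariant map needs to be checked only on $\G_0$.

\emph{Existence.} Start with the connection of Proposition \ref{ambient}, which was shown to be regular when $\Pi=0$. Repeatedly replace $\eta$ by $(1+\phi)\eta$, where $\phi=-h\kappa$ on $\G_0$. If $h\kappa$ has homogeneity at least $l\geq1$ on $\G_0$, then by Lemma \ref{variation} the new connection is regular, and on $\G_0$
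\[
h\kappa'\equiv h\kappa-h\delta h\kappa=0
\]
modulo homogeneity at least $l+1$. So after eight steps $h\kappa=0$ on $\G_0$, and the connection is normal.

It remains to see that each step preserves the induced structures. As $\phi$ raises degrees, the form $\Omega(e_1,\eta e_1)$ is unchanged, and $\phi$ preserves every subspace lying between two consecutive terms of the filtration of $\g$. This covers $\p_2$ and all the spaces \eqref{subspaces} except possibly $\p_1$. From the second step on, $\phi(\p_1)\subset\phi(\g^{-2})\subset\p$. At the first step $\kappa$ takes values in $\p_1=\bigoplus_{i\geq0}\g_{i,j}$, while $\g_-\subset\bigoplus_{i\leq0}\g_{i,j}$. So no component of $\kappa$ lowers the first degree. The same is then true of $h\kappa$, and again $\phi(\p_1)\subset\p_1$.

\emph{Uniqueness.} Let $\eta$ and $\eta'=\Phi\eta$ be two connections as in the statement. Then $\Phi$ preserves $\p_2$ and the spaces \eqref{subspaces}. Every proper $\g^k$ with $k<0$ is a sum of these, so $\phi=\Phi-1$ has homogeneity at least $0$. Suppose that it has homogeneity at least $l\geq0$. It suffices to replace $\eta'$ by an isomorphic connection for which the homogeneity is at least $l+1$, because after nine such steps $\eta'=\eta$.

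Consider the normal subgroups $P^0=P$ and $P^l=\exp\g^l$, $l\geq1$, of $P$. It will be shown that there is a smooth map $g:\G_0\to P^l$, equivariant for conjugation by $G_0$, such that
\begin{equation}\label{gauge}
\Ad(g)x\equiv\Phi x\mod\g^{i+l+1},\qquad x\in\g_i,\ i<0 .
\end{equation}
Granting this, extend $g$ to $\G$. The automorphism $u\mapsto ug(u)$ pulls $\eta'$ back to $\Ad(g^{-1})\Phi\eta+g^{-1}dg$. The last term takes values in $\g^l$, which lies in $\g^{i+l+1}$ for all $i<0$. So by \eqref{gauge} the pullback differs from $\eta$ only in homogeneities at least $l+1$, as required.

If $l\geq1$, let $\phi_l$ be the part of $\phi$ of homogeneity $l$. By Lemma \ref{variation}, $\delta\phi_l$ is the corresponding part of $\kappa'-\kappa$. It therefore lies in $\ker\partial$, and is zero by \eqref{hodge}. Lemma \ref{cocycle} gives $\phi_l=[\psi,\cdot\,]$, where $\psi\in\g_l$ depends linearly and $G_0$-equivariantly on $\phi_l$. Take $g=\exp\psi$.

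If $l=0$, the graded automorphism $\Phi_0$ of Lemma \ref{variation} preserves $\g_-\cap\p_1$ and $\g_-\cap\p_2$. Hence it preserves each of $\R t$, $\g_{0,-1}$ and $\g_{0,-2}$. Let it act on $t$ by $\lambda$ and on $\g_{0,-2}$ by $\mu$. By \eqref{brackets} it acts on $\g_{-2,-2}$ by $\lambda^2\mu$, so $\mu>0$ because the co-orientations agree. Define $g$ on $f_2$, $f_1$ and $B$ by
\[
gf_2=\sqrt{\mu}\,f_2,\qquad gf_1=\lambda\sqrt{\mu}\,f_1,\qquad gf_2\odot gb=\Phi_0(f_2\odot b),
\]
and let it act on $e_2$ and $e_1$ by the reciprocal scalars. The last relation in \eqref{brackets} shows that $g$ is symplectic on $B$, so $g\in G_0$. Now $\Ad(g)$ and $\Phi_0$ agree on $t$, $\g_{0,-1}$ and $\g_{0,-2}$, which generate $\g_-$. This gives \eqref{gauge}. Finally, $g$ is smooth, and it is equivariant because it is the only element of $G_0$ that induces $\Phi_0$ and has a positive eigenvalue on $f_2$.
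\end{proof}

\end{document}
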